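\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\g{\mathfrak g}
\newcommand\bo{\mathfrak b^{\bar 0}}
\newcommand\bh{\widehat{\mathfrak b}_0}
\newcommand\ha{\widehat{\mathfrak h}}
\newcommand\ab{\mathfrak a}
\newcommand\La{\widehat L}
\newcommand\D{\Delta}
\newcommand\Dp{\Delta^+}
\newcommand\Da{\widehat\Delta}
\newcommand\Dap{\widehat\Delta^+}
\newcommand\Pia{{\widehat\Pi}}
\newcommand\Wa{\widehat W}
\newcommand\Wab{\mathcal W_\sigma^{ab}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
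\newcommand\la{\lambda}
\newcommand\Si{\Sigma}
\newcommand\lu{{\overline\ell}}
\newcommand\I{\mathcal I}
\newcommand\M{\mathcal M}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\hs{ht_\sigma}

\begin{document}
\title[Maximal Borel stable abelian subalgebras]{A short proof of the
classification of maximal Borel stable abelian subalgebras in infinitesimal
symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cellini, M\"oseneder Frajria, Papi and Pasquali classified the maximal Borel
stable abelian subalgebras in the odd part of a $\Z_2$-graded semisimple Lie
algebra and computed their dimensions. We give a short proof of both results
which treats all Dynkin types at once. It rests on a comparison of norms of
affine coweights, and it gives a closed formula for the coweight that encodes
each maximal subalgebra.
\end{abstract}
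\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\sigma$ is an involution of a complex semisimple Lie algebra $\g$,
with eigenspaces $\g^{\bar0}$ and $\g^{\bar1}$, and $\bo$ is a Borel subalgebra
of $\g^{\bar0}$. We return to a question answered by Cellini, M\"oseneder
Frajria, Papi and Pasquali \cite{CMPP}: \emph{which abelian subalgebras of
$\g^{\bar1}$ are maximal among those stable under $\bo$, and how large are
they?} Our purpose is to give a short proof of their answer.

The question descends from Malcev's work on abelian subalgebras of largest
dimension \cite{Mal}. Kostant \cite{K1} related abelian subalgebras to
eigenvalues of the Casimir element, and Panyushev \cite{P1} did the same in the
graded setting. When $\sigma$ is the flip of $\mathfrak k\oplus\mathfrak k$, the
objects under study are the abelian ideals of a Borel subalgebra of
$\mathfrak k$. Peterson encoded them by elements of the affine Weyl group (see
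\cite{K2}). Panyushev and R\"ohrle \cite{PR} matched the maximal ones with the
long simple roots. Uniform proofs were given by Panyushev \cite{P2} and by Suter
\cite{Su}, who also found the dimension formula; see \cite{CP} for refinements.

For arbitrary $\sigma$, the $\bo$-stable abelian subalgebras of $\g^{\bar1}$
correspond to a subset $\Wab$ of the Weyl group of the affine algebra
$\La(\g,\sigma)$ \cite{CMP}. In \cite{CMPP} the maximal ones are described
through the posets
\[
\I_{\al,\mu}=\{w\in\Wab\mid w(\al)=\mu\},
\]
where $\al$ is a simple root and $\mu$ defines a wall of a polytope studied in
\cite{CMP}. The proof determines the minimum and the structure of each of these
posets, and then all their pairwise intersections. It uses the geometry of the
polytope, the Garland--Lepowsky theorem, results of \cite{CP} on special
elements of finite Weyl groups, and separate computations in types $B$ and $C$.

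We use none of these tools. We replace $w$ by the coweight $y=w^{-1}(d)$, where
$d$ is the degree derivation, and consider the set $P$ of simple roots on which
$y$ is at least $2$. The argument has three steps.
\begin{itemize}
\item Subtracting the coroots of $P$ from $y$ gives a dominant coweight $\la$,
up to simple reflections orthogonal to $P$.
\item Let $K$ be the canonical central element. A comparison of the norms of $y$
and $\la+K$ (Lemma \ref{norm}) leaves two possibilities: either $\la=d-K$, or
$\la=d-K+\theta$ for a highest root $\theta$ of $\g^{\bar0}$. The same
comparison shows that $|P|\le2$ and restricts the lengths of the roots in $P$
(Proposition \ref{main}).
\item If $w$ is maximal, then $y$ is nonpositive on the simple roots outside
$P$, so it can be recovered from $P$ and $\la$ (Theorem \ref{param}).
\end{itemize}
The outcome is the main result of \cite{CMPP} (Theorems 7.3 and 7.6 there). In
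the statement, $\Si$ and $\Si'$ are components of the Dynkin diagram of
$\g^{\bar0}$, $\Pi_1$ is the set of the remaining affine simple roots, and
$\mu_\Si=k\delta-\theta_\Si$. The rest of the notation is explained in Section
\ref{setup} and Definition \ref{gamma}.

\begin{theoremintro}
Assume that $\sigma$ is indecomposable. The following maxima exist, and they
list without repetition the maximal $\bo$-stable abelian subalgebras of
$\g^{\bar1}$:
\begin{enumerate}
\item[(a)] $\max\I_{\al,\mu_\Si}$, for $\Si$ of type $1$ and
$\al\in\Gamma(\Si)_\lu$;
\item[(b)] $\max\I_{\al,\mu_\Si}$, for $\Si$ of type $2$ and $\al\in\Si_\lu$;
\item[(c)] $\max(\I_{\al,\mu_{\Si'}}\cap\I_{\be,\mu_\Si})$, for unordered pairs
$\{\al,\be\}$ with $\al\in\Si_\lu$, $\be\in\Si'_\lu$, where $\Si\ne\Si'$ are
of type $1$;
\item[(d)] $\max\I_{\al,k\delta+\al'}$, for $\al\in\Pi_1$ of type $1$, where
$\Pi_1=\{\al,\al'\}$ (possibly $\al'=\al$).
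\end{enumerate}
Their dimensions are \eqref{dima} in case {\rm(a)}, \eqref{dimbd} in cases
{\rm(b)} and {\rm(d)}, and \eqref{dimc} in case {\rm(c)}.
\end{theoremintro}

We also obtain the closed formula \eqref{closed} for these elements. The results
of \cite{CMPP} on the remaining posets $\I_{\al,\mu}$ are not needed, and we do
not reprove them.

Several ingredients come from earlier work. Abelian ideals are encoded by
lattice points already in \cite{K2}, and the idea of looking at the simple roots
which $w$ sends to a wall is that of \cite{P2,Su,CMPP}. Lemma \ref{coding} is an
instance of the link between Peterson's $\la$-minuscule elements and the numbers
game \cite{Pr}; the inequalities in it are the criterion of Gashi and Schedler
\cite{GS}. The induction in Lemma \ref{norm} is modelled on the usual bound for
the norm of a weight \cite[Proposition 11.4]{Kac}. The operation in Lemma
\ref{dom} is familiar from the covering relations between dominant weights
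\cite{St,Roy}. The proofs below assume only standard facts on root systems and
affine Kac--Moody algebras.

\section{Setup}\label{setup}

\subsection{The affine algebra of an involution}
As in \cite{CMPP}, we take $\sigma$ indecomposable. Thus either $\g$ is simple,
or $\sigma$ is the flip of $\mathfrak k\oplus\mathfrak k$ with $\mathfrak k$
simple (the \emph{adjoint case}). Put
\[
\La=\La(\g,\sigma)=\bigoplus_{j\in\Z}L_j,\qquad
L_0=\g^{\bar0}\oplus\C K\oplus\C d,\qquad
L_j=t^j\otimes\g^{\bar j}\quad(j\ne0),
\]
where $K$ is central and $d$ acts on $L_j$ by $j$. By \cite[Chapters 7 and
8]{Kac}, this is an affine Kac--Moody algebra. If $\g$ is simple of type $X_N$,
it has type $X_N^{(k)}$, with $k=1$ for $\sigma$ inner and $k=2$ otherwise. In
the adjoint case it is the untwisted affinization of $\mathfrak k$, and we set
$k=2$.

We use the Borel subalgebra $\bh\oplus\bigoplus_{j>0}L_j$, where
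$\bh=\bo\oplus\C K\oplus\C d$, and the Cartan subalgebra $\ha$ spanned by $K$,
$d$ and a Cartan subalgebra of $\bo$. Let $\Da$, $\Dap$, $\Pia$, $\Wa$ be the
roots, the positive roots, the simple roots and the Weyl group, and let
$\La_\ga$ be the root space of $\ga$. The \emph{$\sigma$-height} of $\ga$ is
$\hs(\ga)=\ga(d)$. We have $\Pia=\Pi_0\sqcup\Pi_1$, where $\Pi_i$ consists of the
simple roots of $\sigma$-height $i$. The roots of $\sigma$-height $0$ form the
root system $\D_0$ of $\g^{\bar0}$, with basis $\Pi_0$.

Let $\delta=\sum_{\al\in\Pia} a_\al\al$ be the smallest positive imaginary root.
Then $\hs(k\delta)=2$; in particular $|\Pi_1|\le2$. We normalize $K$ as
$\sum_{\al\in\Pia} a_\al^\vee\al^\vee$ with coprime positive integers
$a^\vee_\al$. Their sum $\mathbf g$ is the dual Coxeter number of $\La$.

\subsection{The invariant form and types of roots}
Scale the standard invariant form of $\La$ so that $(d,K)=2$, and use it to
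identify $\ha$ with $\ha^*$. Then
\[
K=k\delta,\qquad \hs(\ga)=(d,\ga).
\]
Write $|y|^2=(y,y)$. On the real span of the roots the form is positive
semidefinite, with radical $\R K$. Multiplication by $t^{\pm2}$ shows that
\begin{equation}\label{shift}
\Da\cup\{0\}\ \text{ is stable under translation by }\pm K.
\end{equation}
Let $Q^\vee$ be the lattice spanned by the simple coroots. We write $y\preceq z$
if $z-y$ is a sum, possibly empty, of simple coroots.

The \emph{type} of a real root $\ga$ is $r_\ga=2/|\ga|^2$, so that
$\ga^\vee=r_\ga\ga$. It is a positive integer, because
$r_\ga K=(K+\ga)^\vee-\ga^\vee\in Q^\vee$. Hence $|\ga|^2\le2$ for every root,
and a root of type $1$ is long and equal to its coroot. For simple roots,
$K=k\delta$ gives $r_\al=ka_\al/a_\al^\vee$. Remark \ref{compare} compares this
terminology with that of \cite{CMPP}.

We need two estimates, valid for every root $\ga$:
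\begin{gather}
|(\xi,\ga)|\le2\quad\text{if $\xi\in Q^\vee$ and $|\xi|^2\le4$},\label{cs2}\\
(\al,\ga)\ge-1\quad\text{if $\al$ is a root of type $1$ and
$\al+\ga\notin\Z K$}.\label{cs1}
\end{gather}
Both pairings are integers. The first estimate follows from the Cauchy--Schwarz
inequality. For the second, $(\al,\ga)\le-2$ forces $|\ga|^2=2$ and
$|\al+\ga|^2=0$, so that $\al+\ga\in Q^\vee\cap\R K=\Z K$.

\subsection{Inversion sets}
For $w\in\Wa$ let $N(w)=\{\ga\in\Dap\mid w^{-1}(\ga)<0\}$. This set has $\ell(w)$
elements and determines $w$. The \emph{weak order} is given by inclusion of these
sets. Its covering relations are $w<ws_\al$ with $\al\in\Pia$ and $w(\al)>0$, and
then $N(ws_\al)=N(w)\cup\{w(\al)\}$.

Following \cite{CMP}, we call $w$ \emph{$\sigma$-minuscule} if all roots in $N(w)$
have $\sigma$-height $1$. These elements form a finite lower set $\Wab$ for the
weak order.

\subsection{Conventions on subdiagrams}
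We identify subsets of $\Pia$ with subdiagrams of the Dynkin diagram. The support
of a root is connected. For $S\subsetneq\Pia$, the roots supported in $S$ form a
finite root system $\D(S)$, with positive part $\Dp(S)$ and Weyl group $W(S)$.
The longest element of $W(S)$ maps $\Dp(S)$ to $-\Dp(S)$ and permutes
$\Dap\setminus\Dp(S)$.

Suppose that $S$ is connected. The long roots of $\D(S)$ form one $W(S)$-orbit,
whose only dominant element is the highest root $\theta_S$. The \emph{type} of $S$
is the type of $\theta_S$. The dual Coxeter number $g_S$ is defined by the
condition that $\theta_S^\vee$ is a sum of $g_S-1$ simple coroots. Let $S_\lu$ be
the set of elements of $S$ which are long in $\D(S)$. For $\al\in S$,
\begin{equation}\label{long}
\al\in S_\lu\iff(\al^\vee,\ga)\ge-1\ \text{ for all }\ga\in\Dp(S).
\end{equation}
The direct implication is standard. If $\al$ is short, then, as the long roots
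span, some long $\ga\in\Dp(S)$ has $|(\al^\vee,\ga)|\ge2$, and the inequality fails
for $\ga$ or for $s_\al(\ga)$.

\section{Abelian subalgebras and admissible coweights}

We identify $\g^{\bar1}$ with $L_{-1}$. The next result is due to Peterson
\cite{K2} in the adjoint case and to Cellini, M\"oseneder Frajria and Papi
\cite{CMP} for simple $\g$. We include a proof for completeness.

\begin{prop}\label{peterson}
The map $w\mapsto\ab_w=\bigoplus_{\ga\in N(w)}\La_{-\ga}$ is an isomorphism from
$\Wab$ onto the poset of $\bo$-stable abelian subalgebras of $\g^{\bar1}$, and
$\dim\ab_w=\ell(w)$.
\end{prop}

\begin{proof}
The lines $\La_{w(\al)}$, $\al\in\Pia$, generate the subalgebra
$\mathfrak n_w=\bigoplus_{\ga>0}\La_{w(\ga)}$. If $w\in\Wab$, then
$\ab_w\subset L_{-1}$ is the whole part of $\mathfrak n_w$ of negative degree, and
$\bo\subset\ha+\mathfrak n_w$. So $\ab_w$ is abelian and $\bo$-stable. Only
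surjectivity remains to be proved.

Let $\ab\subset L_{-1}$ be abelian and $\bo$-stable, and let $\ab^\perp$ be its
orthogonal in $L_1$. By invariance of the form, $\ab^\perp$ is $\bh$-stable,
$[\ab,L_2]\subset\ab^\perp$, and $[\ab,\ab^\perp]\subset L_0$ is orthogonal to
$\bh$, hence contained in $\bh$. Therefore
\[
\mathfrak q=\ab\oplus\bh\oplus\ab^\perp\oplus\bigoplus_{j\ge2}L_j
\]
is a subalgebra. Choose $w\in\Wab$ maximal subject to $\ab_w\subset\ab$, and let
$\al\in\Pia$. If $\hs(w(\al))=1$, then $-w(\al)$ is not a weight of $\ab$, by
maximality, so $\La_{w(\al)}\subset\ab^\perp$. Otherwise $\La_{w(\al)}$ lies in
$\ab_w$, in $\bh$, or in degree at least $2$. Thus
$\mathfrak n_w\subset\mathfrak q$. In degree $1$ this reads
$\ab_w^\perp\subset\ab^\perp$, whence $\ab=\ab_w$.
\end{proof}

Let $X$ be the set of vectors $y$ in the real span of $d$ and $\Pia$ such that
$(y,K)=2$ and $(y,\al)\in\Z$ for all $\al\in\Pia$. It contains $d$ and is stable
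under $\Wa$ and under translation by $Q^\vee$. We call $y\in X$ \emph{dominant} if
$(y,\ga)\ge0$ for all $\ga\in\Dap$, and \emph{admissible} if $(y,\ga)\ge-1$ for all
$\ga\in\Dap$. A $\Wa$-orbit contains at most one dominant element
\cite[Proposition 3.12]{Kac}. For $w\in\Wa$ put
\[
y_w=w^{-1}(d),\qquad\text{so that}\qquad (y_w,\ga)=\hs(w(\ga)).
\]

\begin{lemma}\label{coding}
The map $w\mapsto y_w$ is a bijection from $\Wab$ onto the set of admissible
elements of $\Wa d$. For $w\in\Wab$ the following hold.
\begin{enumerate}
\item $N(w^{-1})=\{\ga\in\Dap\mid(y_w,\ga)<0\}$.
\item The covers of $w$ in $\Wab$ are the elements $ws_\eta$ with $\eta\in\Pia$ and
$(y_w,\eta)=1$. For these, $y_{ws_\eta}=y_w-\eta^\vee$.
\item If $w=s_{\eta_1}\cdots s_{\eta_l}$ is reduced, then
$d-y_w=\eta_1^\vee+\dots+\eta_l^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in\Wab$ and $\ga>0$. Either $w(\ga)>0$ and $(y_w,\ga)\ge0$, or
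$-w(\ga)\in N(w)$ and $(y_w,\ga)=-1$. This gives admissibility and (1), hence
injectivity. Statement (2) follows from the description of covers in the weak
order, and (3) follows from (2).

Let $y\in\Wa d$ be admissible, and take $w$ of minimal length with $w(y)=d$. For
$\eta\in\Pi_0$ we have $s_\eta(d)=d$, hence $w^{-1}(\eta)>0$. So every
$\ga\in N(w)$ has $\hs(\ga)\ge1$. On the other hand,
$\hs(\ga)=-(y,-w^{-1}(\ga))\le1$.
\end{proof}

The classification rests on the following observation.

\begin{lemma}\label{norm}
Let $y\in X$ be admissible. If $y\preceq z$ and $|z|^2\le|y|^2$, then $z\in\Wa y$.
\end{lemma}

\begin{proof}
We use induction on the number of simple coroots in the sum $\xi=z-y$. Suppose
$\xi\ne0$. We have $2(y,\xi)+|\xi|^2\le0$. If $|\xi|^2=0$, then $\xi$ is a positive
multiple of $K$ and $(y,\xi)>0$, a contradiction. Hence $|\xi|^2>0$ and
$(y,\xi)<0$. So some simple coroot $\al^\vee$ occurring in $\xi$ has $(y,\al)<0$,
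that is, $(y,\al)=-1$. Then $s_\al(y)=y+\al^\vee\preceq z$. This vector has the same
norm as $y$. It is admissible, because $(s_\al(y),\al)=1$ and $s_\al$ permutes
$\Dap\setminus\{\al\}$. The induction hypothesis applies to it.
\end{proof}

\section{The dominant coweight of a $\sigma$-minuscule element}

For a dominant $\la\in X$ set $Z(\la)=\{\eta\in\Pia\mid(\la,\eta)=0\}$. This is a
proper subset of $\Pia$, since $(\la,K)=2$. For instance, $Z(d-K)=\Pi_0$.

\begin{lemma}\label{dom}
Let $\la\in X$ be dominant, let $\al\in Z(\la)$ have type $1$, and let $S$ be the
component of $Z(\la)$ containing $\al$. Then $\la+\theta_S$ is the dominant element
of $\Wa(\la+\al)$.
\end{lemma}

\begin{proof}
Since $\al$ is long, it is conjugate to $\theta_S$ under $W(S)$, which fixes $\la$.
It remains to check dominance. If $\eta\in Z(\la)$, then $(\theta_S,\eta)\ge0$. If
$\eta\in\Pia\setminus Z(\la)$, then $(\la,\eta)\ge1$, and \eqref{cs1} suffices unless
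$\eta+\theta_S\in\Z K$. In that case $(\theta_S,\eta)=-2$, and
$(\la,\eta)=(\la,\eta+\theta_S)$ is even, hence at least $2$.
\end{proof}

From now on $\Si,\Si',\Si''$ denote components of $\Pi_0$. By \eqref{shift},
$\mu_\Si=K-\theta_\Si$ is a positive root. If $\Si$ has type $1$, put
\[
\la_\Si=d-\mu_\Si=d-K+\theta_\Si,\qquad
B_\Si=\{\eta\in\Pia\mid(\theta_\Si,\eta)>0\}.
\]
By Lemma \ref{dom}, $\la_\Si$ is dominant. Since $(\la_\Si,\mu_\Si)=2-2=0$, the support
of $\mu_\Si$ lies in $Z(\la_\Si)$. This support is connected and contains $\Pi_1$.
As $\la_\Si$ and $\theta_\Si$ agree on $\Pi_0$, we obtain
\begin{equation}\label{zero}
(\theta_\Si,\eta)=-1\ \text{ for }\eta\in\Pi_1,\qquad Z(\la_\Si)=\Pia\setminus B_\Si.
\end{equation}
The next two definitions describe the parameter set of \cite{CMPP}.

\begin{defi}\label{gamma}
For $\Si$ of type $1$, let $A(\Si)$ be the component of $\Pia\setminus B_\Si$
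containing $\Pi_1$, or equivalently the support of $\mu_\Si$. Put
$\Gamma(\Si)_\lu=A(\Si)\cap\Si_\lu$.
\end{defi}

\begin{defi}\label{M}
Let $\M$ be the family of subsets $P\subset\Pia$ of the following four mutually
exclusive kinds. The table also defines a dominant $\la_P\in X$ and a subset
$\I_P\subset\Wab$.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|l|c|c}
 &P&\text{conditions}&\la_P&\I_P\\\hline
\text{(a)}&\{\al\}&\al\in\Gamma(\Si)_\lu,\ \Si\text{ of type }1&\la_\Si&\I_{\al,\mu_\Si}\\
\text{(b)}&\{\al\}&\al\in\Si_\lu,\ \Si\text{ of type }2&d-K&\I_{\al,\mu_\Si}\\
\text{(c)}&\{\al,\be\}&\al\in\Si_\lu,\ \be\in\Si'_\lu,\ \Si\ne\Si'\text{ of type }1
 &d-K&\I_{\al,\mu_{\Si'}}\cap\I_{\be,\mu_\Si}\\
\text{(d)}&\{\al\}&\Pi_1=\{\al,\al'\},\ \al\text{ of type }1&d-K&\I_{\al,K+\al'}
\end{array}
\]
In (d), $\al'=\al$ when $|\Pi_1|=1$.
\end{defi}

For a nonempty $P\subset\Pia$, let $P^\vee=\sum_{\al\in P}\al^\vee$, and let $P^\perp$ be
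the set of simple roots orthogonal to all of $P$. For $w\in\Wab$ put
\[
P(w)=\{\al\in\Pia\mid(y_w,\al)\ge2\},\qquad
e(w)=\sum_{\al\in P(w)}r_\al\big((y_w,\al)-1\big).
\]
Each term of $e(w)$ is a positive integer.

\begin{prop}\label{main}
Let $w\in\Wab$ with $P=P(w)\ne\emptyset$, and let $v$ be the shortest element of
$wW(P^\perp)$. Then $v\in\Wab$, and one of the following holds.
\begin{enumerate}
\item $e(w)=1$, $P=\{\al\}$ and $y_v=\la_\Si+\al$, where $\al$ and $\Si$ have type $1$
and $\al\in A(\Si)$.
\item $e(w)=2$, $P$ is of kind {\rm(b)}, {\rm(c)} or {\rm(d)}, and $y_v=d-K+P^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $v\le w$, so $v\in\Wab$ and $y=y_v$ is admissible. Moreover $y$ agrees with
$y_w$ on $P$, and $y$ is nonnegative on $P^\perp$, because $v(P^\perp)\subset\Dap$.
We claim that
\[
\la=y-P^\vee
\]
is dominant. Indeed, for $\eta\in P$ we have $(P^\vee,\eta)\le2\le(y,\eta)$. For
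$\eta\in P^\perp$ we have $(P^\vee,\eta)=0\le(y,\eta)$. For any other simple root we
have $(P^\vee,\eta)\le-1\le(y,\eta)$.

\emph{Suppose $e(w)\ge2$.} The vector $z=\la+K$ is dominant, and
$z-y=K-P^\vee\succeq0$. Note that $|P^\vee|^2\le2\sum_{\al\in P}r_\al$, with equality
only if the elements of $P$ are pairwise orthogonal. Hence
\[
|y|^2-|z|^2=2(y,P^\vee)-|P^\vee|^2-4\ \ge\ 2e(w)-4\ \ge\ 0.
\]
By Lemma \ref{norm}, $z\in\Wa d$. So $z=d$, and both inequalities are equalities.
Thus $y=d-K+P^\vee$, the elements of $P$ are pairwise orthogonal, and
\[
2=e(w)=\sum_{\al\in P}r_\al\big(1+\hs(\al)\big).
\]
If $P$ meets $\Pi_1$, it is therefore of kind (d). Otherwise $P\subset\Pi_0$ consists
of one root of type $2$ or of two roots of type $1$. Admissibility gives
$(P^\vee,\ga)\ge-1$ for all $\ga\in\Dp_0$. In the first case $P$ is then of kind (b), by
\eqref{long}. In the second case the two roots lie in different components, since
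otherwise the sum $\ga$ of the nodes strictly between them would be a root with
$(P^\vee,\ga)\le-2$. So $P$ is of kind (c).

\emph{Suppose $e(w)=1$.} Then $P=\{\al\}$ with $r_\al=1$ and $(y,\al)=2$, so
$\al\in Z(\la)$. Let $S$ be its component in $Z(\la)$. Lemma \ref{dom} gives
$d=\la+\theta_S$, whence $\hs(\theta_S)=2$. So $\theta=K-\theta_S$ is a root of type $1$
in $\D_0$, and $\la=d-K+\theta$. For $\eta\in\Pi_0$ we get
$(\theta,\eta)=(\la,\eta)\ge0$. Hence $\theta=\theta_\Si$ for some $\Si$ of type $1$. It
follows that $\la=\la_\Si$ and $\theta_S=\mu_\Si$, so $S=A(\Si)$.
\end{proof}

\section{The posets $\I_P$}

We now show that each $\I_P$ is a nonempty upper set of $\Wab$.

\begin{lemma}\label{exist}
For each $P\in\M$ there is a unique $v_P\in\Wab$ with $y_{v_P}=\la_P+P^\vee$.
\end{lemma}

\begin{proof}
By Lemma \ref{coding}, we must show that $y=\la_P+P^\vee$ is admissible and lies in
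$\Wa d$. Let $\ga\in\Dap$. Since $|P^\vee|^2\le4$, \eqref{cs2} gives $(y,\ga)\ge-1$
whenever $(\la_P,\ga)>0$. Otherwise $\ga\in\Dp(S)$ for a component $S$ of $Z(\la_P)$,
and we need $(P^\vee,\ga)\ge-1$. In cases (a), (b), (c) this follows from
\eqref{long}: we have $P\subset Z(\la_P)$, and $P\cap S$ is empty or consists of one
element of $S_\lu$. In case (d) it follows from \eqref{cs1}, because $\al+\ga$ has
$\sigma$-height $1$ and so is not in $\Z K$.

In case (a), $\al$ and $\mu_\Si$ are long roots of $\D(A(\Si))$, and $W(A(\Si))$ fixes
$\la_\Si$. So $y$ is conjugate to $\la_\Si+\mu_\Si=d$. In the other cases $y\preceq d$ and
\[
|y|^2-|d|^2=2(d,P^\vee)+|P^\vee|^2-4=0,
\]
so Lemma \ref{norm} applies.
\end{proof}

\begin{lemma}\label{walls}
For each $P\in\M$ we have $v_P\in\I_P$.
\end{lemma}

\begin{proof}
Write $v=v_P$, let $\al\in P$, and put $\mu=v(\al)$. The $\sigma$-height of $\mu$ is
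$(y_v,\al)$, which is $3$ in case (d) and $2$ otherwise. For $\eta\in\Dp_0$, the
difference $\mu-\eta$ is not a root. Otherwise $\eta$ and $\mu-\eta$ would be positive
roots outside $N(v)$, and $\al=v^{-1}(\eta)+v^{-1}(\mu-\eta)$ would not be simple. By
\eqref{shift},
\[
\mu-K-\eta\notin\Da\cup\{0\}\qquad\text{for all }\eta\in\Dp_0.
\]
If $\hs(\mu)=2$, this says that $K-\mu$ is the highest root of a component $\Si''$, so
$\mu=\mu_{\Si''}$. If $\hs(\mu)=3$, it says that the root $\mu-K$, of $\sigma$-height
$1$, is not a sum of two positive roots, so $\mu=K+\al''$ with $\al''\in\Pi_1$. We have
to identify $\Si''$ or $\al''$. Note that their type is that of $\al$.

In cases (a) and (c), the dominant element in the orbit of $y_v-\al$ is
$v(y_v-\al)=d-\mu=\la_{\Si''}$. In case (a) we have $y_v-\al=\la_\Si$, so $\Si''=\Si$. In
case (c) we have $y_v-\al=d-K+\be$, so $\Si''=\Si'$ by Lemma \ref{dom}; by symmetry,
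$v(\be)=\mu_\Si$.

In cases (b) and (d), take a reduced expression $v=s_{\eta_1}\cdots s_{\eta_l}$. By
Lemma \ref{coding}~(3), $\sum_j\eta_j^\vee=K-\al^\vee$. Apply the factors of $v$ to
$\al^\vee$ one at a time. By \eqref{cs2}, the factor $s_{\eta_j}$ adds $c_j\eta_j^\vee$
for an integer $c_j\le2$. Therefore
\[
\mu^\vee\preceq\al^\vee+2(K-\al^\vee)=2K-\al^\vee.
\]
In case (b) we have $\mu^\vee=2K-\theta_{\Si''}^\vee$, so
$\al^\vee\preceq\theta_{\Si''}^\vee$ and $\al\in\Si''$. In case (d) we get
$K-\al-\al''\succeq0$. This vector has $\sigma$-height $0$, so it involves no root of
$\Pi_1$. As $K$ involves all of them, $\Pi_1=\{\al,\al''\}$.
\end{proof}

\begin{prop}\label{upper}
Let $P\in\M$ and $w\in\I_P$. If $w'\in\Wab$ and $w'\ge w$, then $w'\in\I_P$ and
$P(w')=P$.
\end{prop}

\begin{proof}
Let $\al\in P$, so that $(y_w,\al)\ge2$. We pass from $y_w$ to $y_{w'}$ by steps
$y\mapsto y-\eta^\vee$ with $(y,\eta)=1$. If $(y,\al)\ge2$, then $\eta\ne\al$. So such a
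step does not decrease $(y,\al)$, and it increases it unless $s_\eta$ fixes $\al$.
Thus $P\subset P(w')$, and
\begin{equation}\label{mono}
(y_{w'},\al)\ge(y_w,\al),\qquad\text{with equality only if }w'(\al)=w(\al).
\end{equation}

In cases (b), (c), (d), the roots of $P$ already contribute $2$ to $e(w)$. Since
$e(w')\le2$ by Proposition \ref{main}, we get $P(w')=P$ and equality in \eqref{mono}
for all $\al\in P$.

In case (a), $\al\in\Pi_0$ has type $1$. By Proposition \ref{main}, either $e(w')=1$ or
$P'=P(w')$ is of kind (c). In both cases $(y_{w'},\al)=2$, so $w'(\al)=\mu_\Si$ by
\eqref{mono}. In the second case Proposition \ref{main} also gives
$w'\in v_{P'}W(P'^\perp)$, so that $w'(\al)=\mu_{\Si'}$ with $\Si'\ne\Si$ by Lemma
\ref{walls}. This is a contradiction. Hence $e(w')=1$ and $P(w')=P$.
\end{proof}

\section{Maximal elements and their dimensions}

Let $u_P$ denote the longest element of $W(P^\perp)$. In view of Proposition
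\ref{peterson}, the next two results prove the theorem of the Introduction.

\begin{theorem}\label{param}
For each $P\in\M$ the poset $\I_P$ has a maximum $MI(P)$. The map $P\mapsto MI(P)$ is a
bijection from $\M$ onto the set of maximal elements of $\Wab$, with inverse
$w\mapsto P(w)$. Moreover,
\begin{equation}\label{closed}
MI(P)^{-1}(d)=u_P(\la_P)+P^\vee.
\end{equation}
\end{theorem}

\begin{proof}
Let $w$ be maximal in $\Wab$, and put $P=P(w)$. We first show that
\begin{equation}\label{claim}
P\in\M\qquad\text{and}\qquad y_w=u_P(\la_P+P^\vee).
\end{equation}
By Lemma \ref{coding}~(2), $y_w$ is nonpositive on $\Pia\setminus P$. Since
$(y_w,K)=2$, the set $P$ is nonempty. Take $v$ as in Proposition \ref{main}. The
vectors $y_v$ and $y_w$ lie in one $W(P^\perp)$-orbit, and on $P^\perp$ the first is
nonnegative and the second nonpositive. Hence $y_w=u_P(y_v)$. This proves
\eqref{claim} if $e(w)=2$.

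If $e(w)=1$, then $P=\{\al\}$ and $y_v=\la_\Si+\al$ with $\al\in A(\Si)$ of type $1$, and
we only need $\al\in\Si$. Suppose $\al\notin\Si$. Then $(\al,\theta_\Si)\in\{0,-1\}$ by
\eqref{zero}. The root $\ga=u_P(\theta_\Si)$ is supported in $\Pia\setminus\{\al\}$,
where $y_w$ is nonpositive, and
\[
(y_w,\ga)=(y_v,\theta_\Si)=2+(\al,\theta_\Si)>0.
\]
So $\ga$ is negative, which means that $\theta_\Si\in\D(P^\perp)$. But then
$(\al,\theta_\Si)=0$ and $(y_w,-\ga)=-2$, contrary to admissibility. This proves
\eqref{claim}. In particular, $w\mapsto P(w)$ is an injection from the set of maximal
elements into $\M$.

Now let $P\in\M$. The finite poset $\I_P$ is nonempty by Lemma \ref{walls}. By
Proposition \ref{upper}, each of its maximal elements $w$ is maximal in $\Wab$ and has
$P(w)=P$. So the injection is onto, and $\I_P$ has only one maximal element. Formula
\eqref{closed} follows from \eqref{claim}, since $u_P$ fixes $P^\vee$.
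\end{proof}

We write $\dim MI(P)$ for the dimension of the corresponding subalgebra.

\begin{theorem}\label{dim}
Let $P\in\M$. If $P$ is of kind {\rm(a)}, then
\begin{equation}\label{dima}
\dim MI(P)=\mathbf g-g_\Si+|\Dp(P^\perp)|-|\Dp(P^\perp\setminus B_\Si)|.
\end{equation}
If $P$ is of kind {\rm(b)} or {\rm(d)}, then
\begin{equation}\label{dimbd}
\dim MI(P)=\mathbf g-1+|\Dp(P^\perp)|-|\Dp(P^\perp\setminus\Pi_1)|.
\end{equation}
If $P$ is of kind {\rm(c)}, then
\begin{equation}\label{dimc}
\dim MI(P)=\mathbf g-2+|\Dp(P^\perp)|-|\Dp(P^\perp\setminus\Pi_1)|.
\end{equation}
\end{theorem}

\begin{proof}
Put $y=\la_P+P^\vee$. By Lemma \ref{coding}~(1) and \eqref{closed}, $\ell(v_P)$ and
$\dim MI(P)$ count the positive roots on which $y$ and $u_P(y)$, respectively, are
negative. The two counts agree outside $\Dp(P^\perp)$, because $u_P$ permutes those
roots. On $\Dp(P^\perp)$ the vector $y$ agrees with the dominant vector $\la_P$, and
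$u_P$ maps $\Dp(P^\perp)$ to its negative. Hence
\[
\dim MI(P)=\ell(v_P)+|\Dp(P^\perp)|-|\Dp(P^\perp\cap Z(\la_P))|.
\]
By Lemma \ref{coding}~(3), $d-y$ is a sum of $\ell(v_P)$ simple coroots. In case (a),
$d-y=K-\theta_\Si^\vee-\al^\vee$, so $\ell(v_P)=\mathbf g-g_\Si$, and
$Z(\la_P)=\Pia\setminus B_\Si$ by \eqref{zero}. In the other cases $d-y=K-P^\vee$, so
$\ell(v_P)=\mathbf g-|P|$, and $Z(\la_P)=\Pia\setminus\Pi_1$.
\end{proof}

\begin{rem}\label{compare}
We compare our conventions with those of \cite{CMPP}. The formula
$r_\al=ka_\al/a_\al^\vee$ shows that long roots have type $1$ when $\g$ is simple, and
type $2$ in the adjoint case. So our roots of type $1$ are the long noncomplex roots,
as in \cite{CMPP}.

All other real roots are said there to be of type $2$. For components of $\Pi_0$ this
differs from our usage only in $G_2^{(1)}$ and $A_2^{(2)}$, where one component has
$r_{\theta_\Si}=3$ and $4$, respectively. These two components are discarded from the
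list of walls in \cite[Section 3]{CMPP}. They must be omitted from the parameter set
as well, although its displayed definition does not say so. In both cases Theorem
\ref{param} gives exactly one maximal subalgebra, of kind (d).

Finally, for $P=\{\al\}$ the set $P^\perp\cap Z(\la_P)$ is the one denoted
$\Pia_{\al,\mu}$ in \cite{CMPP}. So \eqref{dima}--\eqref{dimc} are the formulas given
there.
\end{rem}

\begin{rem}
In the adjoint case only kind (b) occurs, and $\M$ is in bijection with the long simple
roots of $\mathfrak k$. Theorem \ref{param} is then the parametrization of
\cite{PR,P2}, and \eqref{dimbd} is Suter's formula \cite{Su}.
\end{rem}

\begin{example}
Take $\g=E_8$ and $\g^{\bar0}=D_8$. The diagram of $\La$ is a chain
$\al_0,\dots,\al_7$ with $\al_8$ attached to $\al_5$, and $\Pi_1=\{\al_7\}$. There is one
component $\Si$, and
\[
\mathbf g=30,\qquad g_\Si=14,\qquad B_\Si=\{\al_1\},\qquad
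\Gamma(\Si)_\lu=\{\al_2,\dots,\al_6,\al_8\}.
\]
By \eqref{dima}, the dimension attached to $\al\in\Gamma(\Si)_\lu$ is $16$ plus the number
of roots in $\Dp(\{\al\}^\perp)$ which involve $\al_1$. This gives
$16,18,20,22,24,24$. The seventh maximal subalgebra is $MI(\{\al_7\})$, of dimension
$29$ by \eqref{dimbd}.
\end{example}

\end{document}
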